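# Double Higgs production in the aligned two-Higgs doublet model: the momentum-dependent triple Higgs coupling at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading two-loop scalar corrections to the off-shell triple Higgs vertex in $gg\to hh$, with exact dependence on the invariant mass of the Higgs pair. Earlier two-loop calculations of these corrections set all external momenta to zero. We work in the aligned two-Higgs doublet model with $\tan\beta=1$, or with arbitrary $\tan\beta$ and $m_H=M$. For general masses the vertex is reduced to explicit finite integrals, and for degenerate heavy scalars it is obtained in closed form. We show that the usual approximations are accurate well below the heavy-scalar threshold. They miss a Coulomb singularity at that threshold and give the wrong high-energy behaviour.

## I. Introduction

Higgs pair production at the LHC now restricts the triple Higgs coupling to $-0.71<\kappa_\lambda<6.1$ in Standard Model (SM) units [1]. This range already tests the two-Higgs doublet model (2HDM), where heavy scalar loops can change the coupling by several times its SM value [2].

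Arhrib, Benbrik, Chen, Guedes and Santos [3] showed that these loops can raise $\sigma(gg\to hh)$ by an order of magnitude even when $h$ has SM tree-level couplings. They used the one-loop coupling at zero momentum. The one-loop momentum dependence has since been included [4]. Two-loop corrections were obtained in [5–7], and in allowed regions they can be as large as the one-loop ones [8]. Their effect on $gg\to hh$ was studied by Degrassi, Gröber and Slavich [9] and by Braathen, Egle and Verduras Schaeidt [10].

All these two-loop calculations use vanishing external momenta. In $gg\to hh$, however, one leg of the vertex carries $s=m_{hh}^2$, which need not be small compared with the heavy masses. Ref. [9] models this dependence by giving the two-loop term the shape of the one-loop term.

In this work we compute it. As in [9], we keep only the large quartic couplings and set $m_h=0$ in the loops. We make no expansion in $s$. To our knowledge this is the first such result for the 2HDM. The one-mass integrals belong to the family known from the QCD corrections to $h\to\gamma\gamma$ and $gg\to h$ [11], and we derive those we need directly.

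Sections II and III describe the model and its bounds. Section IV contains the results and Section V their consequences for the $m_{hh}$ spectrum. We conclude in Section VI. The integrals are evaluated in two appendices.

## II. The aligned CP-conserving 2HDM

In the Higgs basis and in the alignment limit the potential is

$$
\begin{aligned}
V={}&Y_1|H_1|^2+M^2|H_2|^2+\tfrac12Z_1|H_1|^4+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|H_1^\dagger H_2|^2\\
&+\left[\tfrac12Z_5(H_1^\dagger H_2)^2+Z_7|H_2|^2H_1^\dagger H_2+{\rm h.c.}\right].
\end{aligned}
$$

For $m_h\to0$ we have $Z_1=0$ and, in the convention of [3], $M^2=-m_{12}^2/(\sin\beta\cos\beta)$. The softly broken $\mathbb Z_2$ symmetry gives $Z_7=2\cot2\beta\,(m_H^2-M^2)/v^2$ and $Z_2=2Z_7\cot2\beta$ [10]. We assume

$$(m_H^2-M^2)\cot2\beta=0 .\tag{1}$$

Then $Z_2=Z_7=0$, and scalar loops generate neither $h$–$H$ mixing nor an $hhH$ vertex.

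Let $\chi_i$ denote $H$, $A$ and the two real components of $H^\pm$, and define $u_i=m_i^2-M^2$. In a background $h=v\eta$ their squared masses are $m_i^2+u_i(2\eta+\eta^2)$. Their cubic interactions with the fluctuation $h'$ and the Goldstone bosons are

$$V\supset\frac{1+\eta}{v}\Big[\sum_iu_i\,h'\chi_i^2+\sum_{i<j}(u_i-u_j)\,G_{ij}\chi_i\chi_j\Big],\tag{2}$$

where each $G_{ij}$ is, up to sign, one real Goldstone field. Our inputs are the pole masses $m_i$, the parameter $M^2$ and $v=(\sqrt2G_F)^{-1/2}$.

## III. Theoretical and experimental bounds

The $\rho$ parameter favours $m_A=m_{H^\pm}\equiv m$. Two such scenarios satisfy (1). We write $u=m^2-M^2$ and use the tree-level unitarity conditions listed in [3].

- **Degenerate scalars:** $m_H=m$ and $\tan\beta=1$, as in the decoupling scenario of [3]. Unitarity requires $|u|<2\pi v^2$.
- **The case $m_H=M$:** $\tan\beta$ is arbitrary. This benchmark is used in [8,10]. Unitarity requires $|u|<8\pi v^2/3$.

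In both cases boundedness from below requires $u\ge0$ when $m_h\to0$. Our formulae do not rely on these bounds.

## IV. Results

### A. The calculation

In terms of the SM top-loop form factors [12], the partonic cross section is

$$\frac{d\hat\sigma}{dt}\propto\kappa_t^4\left(\Big|F_\Box+\frac{3m_h^2\,K(s)}{s-m_h^2}F_\triangle\Big|^2+|G_\Box|^2\right).\tag{3}$$

The constant $\kappa_t$ rescales single Higgs production in the same way. The form factor $K$ is defined by $3m_h^2K/(m_h^2-s)=v_0\Gamma_3/\Gamma_2$. Here $\Gamma_n$ are the one-particle irreducible functions and $v_0$ is the vacuum expectation value in the same field normalization. We compute the terms of $K$ enhanced by $1/m_h^2$.

We use Euclidean momenta with $p_1^2=p_2^2=0$ and $(p_1+p_2)^2=q=-s$. For a functional $X[\eta]$ with $n$th derivative $X_n$, define

$$\widehat X=X_3(s)-3X_2(0)+3X_1 .$$

The counterterms of $Y_1$ and $Z_1$ are proportional to $(1+\eta)^2$ and $(1+\eta)^4$, so they drop out of $\widehat X$. The tadpole and mass conditions then give $v_0^3\Gamma_3=3m_h^2v_0^2+\widehat\Gamma$ to the required accuracy.

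Write $\int_k=\int d^4k/\pi^2$, $\bar y=1-y$, and

$$D_0=k^2+m_i^2,\qquad D_1=(k-p_1)^2+m_i^2,\qquad D_2=(k+p_2)^2+m_i^2 .$$

The one-loop determinant gives the known result [9], $\widehat\Gamma=F_1/16\pi^2$, with

$$F_1=\sum_i\left(8u_i^3C_i-2u_i^2b_i\right),\qquad C_i=\int_k\frac1{D_0D_1D_2},\qquad b_i=-\int_0^1dy\,\ln\Big(1-\frac{y\bar ys}{m_i^2}\Big).\tag{4}$$

At $s=0$ this yields the scalar terms used in [3].

At two loops every figure-eight diagram contains either $Z_2$ or a massless tadpole, and vanishes. Only the sunset diagrams built from (2) remain:

$$\Gamma^{(2)}=-\frac1{v^2}\sum_{i\le j}c_{ij}W_{ij},\qquad W_{ij}=\int d^4x\,d^4x'\,(1+\eta_x)(1+\eta_{x'})\,\mathcal G_0\,\mathcal G_i\,\mathcal G_j .$$

Here $c_{ii}=u_i^2$ and $c_{ij}=\frac12(u_i-u_j)^2$ for $i<j$. The propagator $\mathcal G_0$ is massless, and $\mathcal G_i$ is the propagator of $\chi_i$ in the background. Below we strip a factor $(16\pi^2)^{-2}$ from $W_{ij}$.

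For lists $A,B$ of the labels $0,1,2$, define

$$[A|B]=\int_k\int_l\frac1{(k-l)^2\prod_{a\in A}D_a(k)\prod_{b\in B}D_b(l)},$$

with mass $m_i$ in the $k$ loop and $m_j$ in the $l$ loop. Let $\Delta$ subtract the value at $s=0$.

When $B$ has one entry, the $l$ integral is a divergent bubble. The on-shell counterterm of $u_i$ subtracts its real part on the mass shell, while $M^2$ needs no counterterm because $Z_2=0$. In units $m_i=1$, with $\rho=m_j^2$, the subtracted bubble is

$$\varphi(D)=\frac{\rho D\ln\rho-(D-1+\rho)\ln(D-1+\rho)}{D-1}+(1-\rho)\ln|1-\rho| .\tag{5}$$

An external leg attaches either to a heavy line, with factor $-2u_i$, or to an end of the massless line, with factor 1. Two legs can also meet at one point of a heavy line, again with factor $-2u_i$. Summing over placements gives

$$\widehat W_{ij}=\tfrac12(\mathcal S_{ij}+\mathcal S_{ji})+\mathcal V_{ij}+\mathcal V_{ji},\tag{6}$$

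$$
\begin{aligned}
\mathcal S_{ij}={}&-32u_i^3\big([0012|0]+2[0122|2]\big)+16u_i^2\big(\Delta[122|2]+2[012|0]+4[012|2]\big)\\
&-8u_i\,\Delta\big([12|2]+[12|0]+2[01|2]\big),\\
\mathcal V_{ij}={}&-16u_i^2u_j\big([012|12]+2[012|02]\big)+4u_iu_j\big(\Delta[12|12]+2[01|02]+4[12|02]\big).
\end{aligned}\tag{7}
$$

In $\mathcal S$ only one heavy line carries legs, and in $\mathcal V$ both do. The integrals $[122|2]$, $[12|2]$ and $[12|12]$ arise when two legs meet. Those placements at zero momentum combine with $-3X_2(0)+3X_1$ to produce the subtractions $\Delta$.

Every term of (7) is finite. Let $A$ and $B$ have $\nu_A,\nu_B\ge2$ entries, with $\nu=\nu_A+\nu_B$. Combining the lines of each loop with Feynman parameters $a_n$ and $a_n'$, and then using Schwinger parameters, gives

$$
\begin{aligned}
[A|B]&=\Gamma(\nu-3)\int_0^1dy\,dw\;y^{\nu_A-2}\bar y^{\nu_B-2}\int da\,da'\;\mathcal F^{3-\nu},\\
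\mathcal F&=ym_i^2+\bar ym_j^2-s\big[ya_1a_2+\bar ya_1'a_2'-y\bar yw(a_1-a_1')(a_2-a_2')\big].
\end{aligned}\tag{8}
$$

The parameters $a$ and $a'$ run over unit simplices and vanish for absent lines.

For $\mathcal S$ we use identity (A1). Set $m_i=1$, $e(x)=1-2u_i/x$ and $E=D+q(1-1/D)$. Then

$$
\begin{aligned}
\mathcal S_{ij}=-8u_i\int_1^\infty dD\,\Big\{&\frac{\varphi(D)e(D)^2}{q}\ln\frac ED+\frac1q\int_D^Edx\,\varphi(x)e(x)\Big(\frac{2e(x)}D+\frac1x\Big)\\
&-\frac{D-1}{D^2}\varphi(D)\big(3+e(D)\big)\Big\}.
\end{aligned}\tag{9}
$$

The physical region is reached by $q\to-s-i0$.

Two products of one-loop factors complete the result. The $h$ self-energy multiplies $\Gamma_2$ by $1+2\sum_iu_i^2b_i/(16\pi^2v^2s)$. The charged Goldstone self-energy gives $v^2=v_0^2+\sigma/16\pi^2$, where

$$\sigma=\sum_{j=H,A}(u_{H^\pm}-u_j)^2\int_0^1\frac{y\bar y\,dy}{ym_{H^\pm}^2+\bar ym_j^2}.$$

Thus, for arbitrary masses satisfying (1),

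$$\boxed{K(s)=1+\frac{F_1+F_2/(16\pi^2v^2)}{48\pi^2v^2m_h^2},\qquad F_2=-\sum_{i\le j}c_{ij}\widehat W_{ij}+F_1\Big(\sigma-\frac2s\sum_iu_i^2b_i\Big).}\tag{10}$$

### B. Degenerate scalars

Define $\xi=1-M^2/m^2$ and $z=s/m^2$, and measure $q=-z=4\sinh^2(\theta/2)$ in units of $m^2$. For $0<z<4$ one has $\theta=-2i\arcsin(\sqrt z/2)$. For $z>4$ one has $\theta=2\,{\rm arccosh}(\sqrt z/2)-i\pi$. We need the functions

$$A_k=\int_0^\theta t^k\coth\frac t2\,dt,\qquad B_k=\int_0^\theta t^k\tanh\frac t2\,dt,\qquad R=\int_0^\theta A_2(t)\coth\frac t2\,dt .$$

The function $R$ is a combination of harmonic polylogarithms of weight at most four. The others are classical polylogarithms:

$$A_k,\,B_k=\frac{\theta^{k+1}}{k+1}+2\,k!\Big[{\rm Li}_{k+1}(\pm1)-\sum_{j=0}^k\frac{\theta^j}{j!}{\rm Li}_{k+1-j}(\pm e^{-\theta})\Big],$$

with the upper sign for $A_k$. We also define

$$N=A_1+2B_1,\qquad \mathcal L=\theta\Big(\frac{11}4A_2+5B_2\Big)-\frac{\theta^2}2(A_1+4B_1)-\frac94A_3-3B_3 .\tag{11}$$

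Inserting the integrals of the appendices in (7) gives $\widehat W_{ii}/m^2\equiv W=\xi w_1+\xi^2w_2+\xi^3w_3$, where

$$\boxed{\begin{aligned}
q\,w_1&=8\Big[\theta A_1+A_2-(A_1+4\theta)\sinh\theta+4q-\theta^2+\tfrac14q\theta^2\Big],\\
q\,w_2&=16(\theta-\sinh\theta)N-32\theta A_1-56A_2-48B_2+16R\\
&\quad+8A_1^2-2\theta^4+4\theta^2(4+3q)+8q,\\
q\,w_3&=-16\theta A_1+8A_2-64(\theta B_1-B_2)+16\theta^3\coth\frac\theta2-\frac{32\,\mathcal L}{\sinh\theta}.
\end{aligned}}\tag{12}$$

The form factor is

$$K=1+\frac{n\,m^4}{48\pi^2v^2m_h^2}\Big(f_1+\frac{m^2}{16\pi^2v^2}f_2\Big),\tag{13}$$

with $n=4$, $b=2-\theta\coth(\theta/2)$ and

$$f_1=\frac{4\xi^3\theta^2}q-2\xi^2b,\qquad f_2=-\xi^2W-\frac{8\xi^2b}{z}f_1 .$$

Equation (12) has three simple limits:

$$W=-48\xi^2+\Big(3\xi-2\xi^2-\frac23\xi^3\Big)z+\Big(\frac5{18}\xi-\frac4{45}\xi^2-\frac{17}{90}\xi^3\Big)z^2+O(z^3),\tag{14}$$

$$W=8\pi^2\xi^2(2\xi-1)\ln\sqrt{1-z/4}+O(1)\qquad(z\to4),\tag{15}$$

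$$W=-8\xi\Big(2\theta-4+\frac{\pi^2}6\Big)+8\xi^2+o(1)\qquad(z\to\infty).\tag{16}$$

In (15) we used $\mathcal L(-i\pi)=0$. These limits allow three checks.

*Zero momentum.* The constant in (14) contributes $192\,\xi^4m^6/[(16\pi^2)^2v^5]$ to the triple coupling. This agrees with Eq. (17) of the first paper in [6] at $\cot2\beta=0$.

*Derivative expansion.* In a constant background $\phi=v+h$, let $X=1-M^2/m^2(\phi)$ and $L=\ln[m^2(\phi)/m^2]$. Up to a constant, the two-point diagrams give a kinetic coefficient

$$\tfrac13X^2(1+4L)-X\big(4+\tfrac83L\big)+L .$$

Half its derivative with respect to $\ln\phi$ must equal $\partial W/\partial q$ at $q=0$. It is $-3\xi+2\xi^2+\frac23\xi^3$, in agreement with (14).

*Threshold.* Higgs exchange gives an attractive Coulomb potential of strength $\alpha=\xi^2m^2/(4\pi v^2)$. At small velocity $v_\chi$, ${\rm Im}\,f_1=2\pi\xi^2(2\xi-1)v_\chi$. The Sommerfeld factor $1+\pi\alpha/(2v_\chi)$ therefore predicts

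$${\rm Im}\,f_2\big|_{z\to4^+}=4\pi^3\xi^4(2\xi-1),\tag{17}$$

which is what (15) gives.

### C. The case $m_H=M$

Here $u_H=0$ and $\rho=M^2/m^2=1-\xi$. Equation (13) holds with $n=3$, the same $f_1$, and

$$f_2=-\xi^2\Big(W+\frac{\mathcal S}4\Big)+\xi^2f_1\Big(\frac{1-\rho^2+2\rho\ln\rho}{2\xi^3}-\frac{6b}z\Big).\tag{18}$$

The function $W$ is again (12), and $\mathcal S$ is (9) with $u_i=\xi$. Expanding (9) and integrating by parts gives

$$\mathcal S=96\xi^2(I_3-\xi I_4)+z\big[4\xi(I_3-7I_4)+16\xi^2(6I_5-I_4)+16\xi^3(I_5-5I_6)\big]+O(z^2),$$

where

$$I_k=\int_1^\infty\frac{(D-1)\varphi(D)}{D^k}dD=-\frac1{(k-2)^2}+\frac{\xi\,[\ln(|\xi|/\rho)-r_{k-1}]}{(k-1)(k-2)},$$

with $r_1=-\ln\rho/\xi$ and $r_{k+1}=(r_k-1/k)/\xi$.

For $M=0$ and $s=0$ we find $-3(W+\mathcal S/4)=180$. This reproduces the term $60(m_A^6+2m_{H^\pm}^6)$ in Eq. (18) of the first paper in [6].

## V. Signatures in the $hh$ mass spectrum

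We compare the exact result with two approximations: a constant two-loop vertex, and the prescription of [9]. For degenerate scalars in our scheme, that prescription replaces $-\xi^2W$ by $12\xi f_1(s)$.

**Low masses.** The exact vertex minus the prescription is

$$\xi^3\Big(1-2\xi+\frac23\xi^2\Big)z+O(z^2).$$

This should be compared with the zero-momentum value $48\xi^4$, so the prescription is accurate for $z\lesssim1$ and $\xi$ of order one.

For the benchmark $M=m_H=600$ GeV, $m=800$ GeV of [10], with $m_h=125$ GeV and $v=246.2$ GeV, Eqs. (13) and (18) give

$$K=1+(0.917-0.098\,z)+(0.486-0.034\,z)+O(z^2).$$

The two brackets are the one- and two-loop terms. The second increases the slope by about 35%.

**Threshold.** Neither approximation contains the logarithm (15) or the step (17). For $\xi=1$ the step is $4\pi^3\simeq124$, about three times $f_2(0)=128/3$. A nonzero $m_h$ smooths this structure for $v_\chi\lesssim m_h/m$, and decay widths must be resummed close to the threshold. For $m_H=M<m$, the three-particle cut in (9) opens earlier, at $\sqrt s=m+M$.

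**High masses.** The exact two-loop vertex grows as $16\xi^3\ln z$. The prescription of [9] gives $24\xi^3\ln z$, and a constant vertex gives no logarithm. Asymptotically the prescription therefore overestimates the two-loop absorptive part by 50%.

## VI. Discussion and Conclusions

We have extended the loop-corrected triple Higgs coupling in $gg\to hh$ to two loops with exact dependence on $m_{hh}$. Equation (10) holds for arbitrary masses subject to (1), and Eq. (12) is its closed form for degenerate scalars. It reduces to the one-loop coupling of [3] and to the two-loop coupling of [6] in the limits checked above. It also shows where the approximations used in [9,10] can be trusted.

The calculation has three limitations.

1. Gauge and Yukawa corrections, and terms that vanish with $m_h/m$, are neglected in the loops.
2. Diagrams in which two scalars leave the top loop and rescatter are not part of $K$. They are omitted from (3), as in [9].
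3. Away from (1), sunsets with three massive lines and the $hhH$ vertex also contribute. Their two-loop momentum dependence remains unknown.

## Appendix A: One-mass integrals

Set $m=1$ and take $q>0$ small; the results extend by analyticity. Let $\tau=\tanh(\theta/2)$, so that $q=2\tau\sinh\theta$ and $q\,\partial_q=\tau\,\partial_\theta$. Define

$$P_A=\int_0^\theta A_1=\theta A_1-A_2,\qquad P_B=\int_0^\theta B_1=\theta B_1-B_2 .$$

**Two identities.** For light-like $p_1,p_2$, the angular average of $(2k\cdot p_1)^a(2k\cdot p_2)^b$ is $\delta_{ab}(qk^2)^a/(a+1)$. Expanding in $p_1$ and $p_2$ and resumming gives

$$q\int_k\frac{f(D_0,D_2)}{D_1}=\int_1^\infty dD\int_D^Edx\,f(D,x),\qquad\int_k\frac{f(D_0,D_2)}{D_1^2}=\int_1^\infty dD\,\frac{D-1}{D^2}f(D,E).\tag{A1}$$

With $y=1/D$ and $\mu=1+qy\bar y$, one has $E=\mu/y$.

Next define $\langle f\rangle=\sinh\theta\int_0^1f\,dy/\mu$. The substitution $w=(2y-1)\tau$ turns this measure into $dw/(1-w^2)$. Hence

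$$\partial_\theta\langle f\rangle=\tfrac12\big[f|_{y=0}+f|_{y=1}\big]+\int_0^1\frac{dy}\mu\,\mathcal Df,\qquad\mathcal D=\sinh\theta\,\partial_\theta-\big(y-\tfrac12\big)\partial_y .\tag{A2}$$

Since $\mathcal D\ln\mu=q/2$, we get $\langle1\rangle=\theta$ and $\langle\ln\mu\rangle=B_1$. Regulating $\ln y$ as $\ln(y+\epsilon)$ gives $\langle\ln y\rangle=-A_1/2$. Differentiation in $q$ gives $\int\ln\mu\,dy/y=\theta^2/2$. Here and below, unmarked $y$ integrals run from 0 to 1.

Using $\bar y=\frac12+\partial_y\mu/(2q)$, we obtain the first two of

$$\int\frac{\bar y\ln y}\mu=-\frac{A_1}{4\sinh\theta}-\frac{\theta^2}{4q},\qquad\int\frac{\bar y\ln E}\mu=\frac N{4\sinh\theta}+\frac{\theta^2}{4q},\qquad\int\frac{\ln E}{1+qy}=\frac{\theta^2}q .$$

The third follows by evaluating $[11|22]$ with both (8) and (A1). For this we use

$$\ell(D)\equiv\int_l\frac1{(k-l)^2D(l)^2}=\frac{\ln D}{D-1}.$$

**Self-energy integrals.** For equal masses $\varphi=-D\,\ell(D)$. Differentiating (A1) gives:

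| $I$ | $\partial_q(qI)$ | $qI$ |
|---|---|---|
| $[012\vert0]$ | $\int\ln y/\mu$ | $-P_A$ |
| $[0012\vert0]$ | $\int y\ln y/\mu$ | $A_2/4-P_A/2$ |
| $\Delta[12\vert0]$ | $-q\int\bar y\ln y/\mu$ | $(A_1-2\theta)\sinh\theta-P_A+q+q\theta^2/4$ |
| $[012\vert2]$ | $-\theta^2/q$ | $-A_2$ |
| $[0122\vert2]$ | $-\theta^2/q+\int\bar y\ln E/\mu$ | $P_A/2+P_B-3A_2/4$ |
| $\Delta[01\vert2]$ | $1-\theta^2/q-\int\bar y\ln\mu/y$ | $4\theta\sinh\theta-A_2-q\theta^2/2-3q$ |
| $[122\vert2]$ | $\theta^2-\int(1+q\bar y)\ln E/\mu$ | $\theta^2(1+3q/4)-N\sinh\theta$ |
| $\Delta[12\vert2]$ | $\theta^2/2$ | $\theta^2\cosh\theta-2\theta\sinh\theta+q$ |

For the last row we used the Laplacian in the external momentum instead. Since $\Box\ell=-4/D^2$, it gives $\partial_q^2(qI)=\int_k1/(D_1D_2^2)=\theta/(2\sinh\theta)$.

**Vertex integrals with a light-like subloop.** One Feynman parameter gives

$$\int_l\frac1{(k-l)^2D_0D_2}=\frac1{D_2-D_0}\int_{D_0}^{D_2}\ell(x)\,dx .$$

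Put $\Lambda=\int_D^E\ell(x)\,dx$. By (A1), applying $q\partial_q$ to $q[01|02]$, $q[012|02]$ and $q[12|02]$ gives $\int\Lambda/y$, $\int\Lambda/\mu$ and $\int\Lambda/(y\mu)$ respectively.

The first is $-q[012|2]=A_2$.

For the second, apply the triangle rule [13] to the finite integral $[012|12]$:

$$(d-4)[012|12]=2\Big(C\int_k\frac1{D_1^2D_2}-[112|02]\Big),\qquad C=\frac{\theta^2}{2q}.$$

The right side vanishes at $d=4$. By (A1), $\int\Lambda/\mu=q[112|02]=\theta^3/(4\sinh\theta)$.

For the third, write $1/(y\mu)=1/y-(q+\partial_y\mu)/(2\mu)$. Integration by parts gives

$$\int\Lambda\,d\ln\mu=\int_1^\infty\ln\mu\,\big[\ell(E)\,dE-\ell(D)\,dD\big]=A_2-P_A .$$

Therefore $\int\Lambda/(y\mu)=\theta A_1/2-\tau\theta^3/4$. Integrating all three in $\theta$,

$$q[01|02]=R,\qquad q[012|02]=\frac34A_2-\frac{\theta^3}{4\tau},\qquad q[12|02]=\frac{A_1^2}4-\frac{\theta^4}{16}.$$

**The two-point integral $[12|12]$.** Broadhurst [14] showed that $q[12|12]=F(0)+F(2\theta)-2F(\theta)$, with

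$$F(\theta)=6\,{\rm Li}_3(e^{-\theta})+4\theta\,{\rm Li}_2(e^{-\theta})-\theta^2\ln(1-e^{-\theta}).$$

Since $F''=\theta^2/q$, comparison of second derivatives gives

$$q[12|12]=2\theta N-3A_2-6B_2 .\tag{A3}$$

## Appendix B: The ladder integral

We prove that $q\sinh\theta\,[012|12]=\mathcal L$. We use the standard identity

$$\int_l\frac2{(k-l)^2(l^2+a)^3}=\frac1{a(k^2+a)} .$$

It turns the two-propagator subloop into

$$\int_0^1dy\int_0^\infty\frac{d\lambda}{(\mu(y)+\lambda)(yD_1+\bar yD_2+\lambda)} .$$

Introduce Feynman parameters for the remaining loop. Let $c_1,c_2$ be the total coefficients of $D_1,D_2$, and put $t=\min(c_1/y,c_2/\bar y)$ and $\mu_c=1+qc_1c_2$. Integrating the parameter of the new propagator from 0 to $t$ gives

$$[012|12]=\int dy\,d^2c\,d\lambda\;\frac t{(\mu(y)+\lambda)\,\mu_c\,(\mu_c+\lambda t)} .$$

The two regions of the minimum contribute equally. In the first, $c_1=yt$ and $\bar yt<c_2<1-yt$. Integrating over $c_2$ and $\lambda$,

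$$q\sinh\theta\,[012|12]=2\langle Y-J\rangle,\qquad Y=\int_0^1\frac{dt}t\,T(r_Y),\qquad J=\int_0^1\frac{dt}t\,T(r).$$

Here $T(r)=\pi^2/6-{\rm Li}_2(1-r)$, and with $\omega=qy\bar y$ and $c=yt$,

$$r_Y=\frac{t(1+\omega)}{1+\omega t^2},\qquad r=\frac{t\,\mu(y)}{\mu(c)},\qquad1-r=\frac{(1-t)(1+qcy)}{\mu(c)} .$$

The same steps for $[12|12]$, followed by an integration by parts in $c$, give

$$q[12|12]=2q\int\frac{dy}{\mu(y)}\int_0^ydc\,T(r)=-2q\iint_{c<y}\frac{(1+qc^2)\ln r}{\mu(c)(1+qcy)}\,dc\,dy .\tag{B1}$$

**The $Y$ term.** We have $Y(0)=2\zeta_3$ and

$$\omega\,\partial_\omega Y=\int_0^1\ln r_Y\;d_t\ln\frac{1-\omega t}{\sqrt{1+\omega t^2}} .$$

Differentiating once more and integrating by parts,

$$\partial_\omega(\omega\,\partial_\omega Y)=\int_0^1\frac{dt}{1+\omega t^2}\Big(\frac t2+\frac1{1+\omega}\Big)=\frac{\ln(1+\omega)}{4\omega}+\frac{\arctan\sqrt\omega}{\sqrt\omega\,(1+\omega)} .$$

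The coefficient of $(-\omega)^n$ in the last term is $H_{2n+1}-H_n/2$, where $H_n$ is the harmonic number. In $\ln\mu/\mu$ it is $-H_n$. Also, $\int(y\bar y)^n\ln y=(H_n-H_{2n+1})\int(y\bar y)^n$. Hence

$$\Big\langle\frac{\arctan\sqrt\omega}{\sqrt\omega}\Big\rangle=-\langle\ln y\rangle-\tfrac12\langle\ln\mu\rangle=\tfrac12(A_1-B_1).$$

By (A2), $2\partial_\theta\langle Y\rangle=4\zeta_3+q\int\partial_\omega Y\,dy$. Applying $q\partial_q$ to this gives $\theta^2/4+\tau(A_1-B_1)$. Therefore

$$2\partial_\theta\langle Y\rangle=4\zeta_3+\tfrac14A_2+P_A-P_B .\tag{B2}$$

**The $J$ term.** At fixed $t$, $\mathcal D\ln r=(1-t)\mu'(c)/(2\mu(c))$, where $\mu'(c)=q(1-2c)$. So (A2) gives

$$-2\partial_\theta\langle J\rangle=-2\zeta_3-J|_{y=1}+\iint_{c<y}\frac{\mu'(c)\ln r}{y\,\mu(c)(1+qcy)}\,dc\,dy .$$

Decompose the rational factor as

$$\frac{\mu'(c)}{y\,\mu(c)}-\frac q{1+qcy}+\frac{q(1+qc^2)}{\mu(c)(1+qcy)} .$$

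The last piece is evaluated by (B1). For the others, define

$$L_0=\ln c,\quad L_1=\ln(1+qc),\quad L_2=\ln(1+qc^2),\quad L_\mu=\ln\mu(c),\quad\gamma=L_0-L_\mu .$$

Since $\ln r=\gamma(c)-\gamma(y)$, one integration is elementary. In addition, $-J|_{y=1}=\int L_0\gamma\;d(\ln\bar c+L_1-L_\mu)$. Collecting terms,

$$-2\partial_\theta\langle J\rangle=-2\zeta_3-\tfrac12q[12|12]+U_1+U_2,\tag{B3}$$

$$U_1=\int\gamma\,\big(L_0\,d\ln\bar c-2L_0\,dL_\mu-L_\mu\,dL_0\big),\qquad U_2=\int\gamma\,\big(L_0\,dL_1-L_1\,dL_0+2L_2\,dL_0\big).$$

Integration by parts and the first two rows of the table give

$$U_1=-2\zeta_3+\int L_0L_\mu\Big(\frac1{\bar c}+\frac3c\Big)dc=-2\zeta_3-2P_A-\tfrac12A_2 .$$

For $U_2$, use $q\partial_qL_1=c\,\partial_cL_1$ and $q\partial_qL_2=\frac12c\,\partial_cL_2$. Integrating by parts,

$$q\partial_qU_2=\int\Big(2L_1\,dL_0-L_2\,dL_0-\tfrac32L_1\,dL_\mu\Big)+2\tau\Big\langle\tfrac12L_1-L_2-L_0\Big\rangle .$$

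We have $\int L_1dL_0=2\int L_2dL_0=-{\rm Li}_2(-q)$. Also, $q\partial_q\int L_1dL_\mu=\ln(1+q)-2\tau\theta$, so $\int L_1dL_\mu=-{\rm Li}_2(-q)-\theta^2$. The first integral is therefore $3\theta^2/2$.

For the bracket, use

$$\frac{\mathcal DL_1}\mu=\partial_c\big(L_1-\tfrac12L_\mu\big),\qquad\frac{\mathcal DL_2}\mu=\frac{qc}2\Big(\frac1{1+qc^2}+\frac1\mu\Big).$$

With (A2) these give $\langle\frac12L_1-L_2\rangle=-B_1/2$. Hence $U_2=\frac32A_2+P_A-P_B$.

**Sum.** Adding (B2) and (B3),

$$\partial_\theta\big(q\sinh\theta\,[012|12]\big)=\tfrac54A_2-2P_B-\tfrac12q[12|12].$$

By (A3), the right side is $\partial_\theta\mathcal L$. Both functions vanish at $\theta=0$, which proves the claim.

As a check, $\mathcal L$ gives $[012|12]=\frac14+\frac{17}{288}z+\frac{21}{1600}z^2+\dots$, in agreement with a direct Feynman-parameter expansion. The same weight-four combination occurs in the QCD amplitudes of [11].

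## References

[1] ATLAS and CMS Collaborations, arXiv:2602.23991.

[2] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Rev. D 70, 115002 (2004).

[3] A. Arhrib, R. Benbrik, C.-H. Chen, R. Guedes and R. Santos, arXiv:0906.0387.

[4] H. Bahl, J. Braathen, M. Gabelmann and G. Weiglein, arXiv:2305.03015; H. Bahl, J. Braathen, M. Gabelmann, K. Radchenko and G. Weiglein, arXiv:2603.28296.

[5] E. Senaha, Phys. Rev. D 100, 055034 (2019).

[6] J. Braathen and S. Kanemura, Phys. Lett. B 796, 38 (2019), arXiv:1903.05417; arXiv:1911.11507.

[7] H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, JHEP 11 (2025) 161.

[8] H. Bahl, J. Braathen and G. Weiglein, Phys. Rev. Lett. 129, 231802 (2022).

[9] G. Degrassi, R. Gröber and P. Slavich, JHEP 01 (2026) 041, arXiv:2508.11539.

[10] J. Braathen, F. Egle and A. Verduras Schaeidt, arXiv:2604.13922.

[11] R. Harlander and P. Kant, JHEP 12 (2005) 015; U. Aglietti, R. Bonciani, G. Degrassi and A. Vicini, JHEP 01 (2007) 021; C. Anastasiou, S. Beerli, S. Bucherer, A. Daleo and Z. Kunszt, JHEP 01 (2007) 082.

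[12] E. W. N. Glover and J. J. van der Bij, Nucl. Phys. B 309, 282 (1988); T. Plehn, M. Spira and P. M. Zerwas, Nucl. Phys. B 479, 46 (1996).

[13] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192, 159 (1981).

[14] D. J. Broadhurst, Z. Phys. C 47, 115 (1990).
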